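\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\cat}{cat_{LS}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[On Dranishnikov's bounds for the LS-category]
{On Dranishnikov's bounds for the\\ Lusternik-Schnirelmann category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By coloring the vertices of a barycentric subdivision we prove that
$$
\cat X\le\frac{\hd(X)+r\cat f}{r+1}
$$
for every map $f:X\to Y$ of path connected spaces with $r$-connected
homotopy fiber. This gives a short elementary proof of Dranishnikov's
fibration theorem and of his inequality
$$
\cat X\le\cd(\pi_1(X))+\left\lceil\frac{\hd(X)-1}{2}\right\rceil,
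$$
together with his later improvements of the latter.
\end{abstract}

\maketitle

\section{Introduction}

Rudyak conjectured that the largest Lusternik-Schnirelmann category of a
closed $n$-manifold with free fundamental group grows like $n/2$.
Dranishnikov \cite{Dr1} confirmed this by showing that
\begin{equation}\label{group}
\cat X\le\cd(\pi_1(X))+\left\lceil\frac{\hd(X)-1}{2}\right\rceil
\end{equation}
for all complexes $X$ with $\cd(\pi_1(X))\le2$. Here $\cd$ is the
cohomological dimension and $\hd$ is the homotopical dimension. He derived
\eqref{group} from the inequality
\begin{equation}\label{fibration}
\cat X\le\cat Y+\left\lceil\frac{\hd(X)-r}{r+1}\right\rceil
\end{equation}
for locally trivial fibrations $X\to Y$ that have a section and an
$r$-connected fiber. His proof produces one cover from the base and another
from a fiberwise Ganea construction. It then enlarges both to
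Kolmogorov-Ostrand multiple covers and intersects them.

The restriction on the group was removed in \cite{Dr2}. Oprea and Strom
\cite{OS1} recast the argument in terms of the Clapp-Puppe category
$\operatorname{cat}^1$ and complements of skeleta (see also \cite{Ru}). In
\cite{OS2} they proved the more general inequality
$\cat\le\operatorname{cat}_1+\operatorname{cat}^1$, where
$\operatorname{cat}_1$ is Fox's 1-dimensional category. Srinivasan
\cite{Sr} gave a short dimension-theoretic proof for finite complexes, with
the geometric dimension of the group in place of $\cd$, after showing that
the category of a compact ANR can be computed with arbitrary subsets.
Finally, Dranishnikov \cite{Dr3} improved the right-hand side of
\eqref{group} to $(\cd(\pi_1(X))+\hd(X))/2$. All of these arguments rest on
multiple covers.

The proof below uses no multiple covers, no Ganea fibrations, and no Borel
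construction. For \eqref{group} it runs as follows. Cover $X$ by open sets
$U_0,\dots,U_m$, $m=\cd(\pi_1(X))$, whose loops are trivial in $X$.
Triangulate $X$ finely, and let $c(\sigma)$ be the first index $i$ with
$\sigma\subset U_i$. Give the barycenter of the simplex $\sigma$ the color
$$
\left\lfloor\frac{\dim\sigma+c(\sigma)}{2}\right\rfloor.
$$
The barycenters of one color span a graph, and each component of this graph
lies in a single $U_i$. So the graphs are contractible in $X$, and so are
their open stars, which cover $X$. Counting the colors gives \eqref{group}
in the improved form of \cite{Dr3}. The same argument gives
\eqref{fibration}, and it does not need a section.

Several ingredients come from earlier work. Grouping barycenters by blocks
of consecutive dimensions is the classical dual skeleton construction. It
corresponds to the complements of skeleta in \cite{OS1}, \cite{Dr3} and to
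the local joins in \cite{BB}. Adding the indices of two filtrations is the
idea behind the usual proof of the product inequality for the category
\cite{Fo}, \cite{CLOT}. The weighted bound of Theorem~\ref{main} is due to
Dranishnikov \cite{Dr3} in the case $Y=B\pi_1(X)$. What seems to be new is
the coloring in Theorem~\ref{cover}, which proves that bound directly and
for any $Y$.

In Section 2 we construct the cover. In Section 3 we deduce the inequality
stated in the abstract and the fibration theorem of \cite{Dr1}. Section 4
contains the application to fundamental groups.

\section{Colorings of the barycentric subdivision}

Simplicial complexes may be infinite and carry the weak topology. Simplices
are closed. The letters $m,n,r$ denote nonnegative integers.

We use the following textbook fact \cite[Theorem 16.4]{Mu}: {\em given an
open cover of a simplicial complex, there is a subdivision in which every
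simplex lies in a member of the cover.} For a finite complex this follows
from the Lebesgue number lemma. The next proposition is also standard.

\begin{prop}\label{stars}
Let the vertices of a simplicial complex $L$ be colored by $0,\dots,N$, and
let $P_j$ be the subcomplex of simplices all of whose vertices have color
$j$. Then $L$ has an open cover $W_0,\dots,W_N$ such that $W_j$ deformation
retracts to $P_j$.
\end{prop}

\begin{proof}
Let $t_j(x)$ be the sum of the barycentric coordinates of $x$ at the
vertices of color $j$, and let $W_j=\{x\mid t_j(x)>0\}$. These open sets
cover $L$ because $\sum t_j=1$. Retract $W_j$ to $P_j$ by setting the
coordinates of the other colors equal to zero and dividing by $t_j(x)$. The
segment from $x$ to its image lies in one simplex and stays in $W_j$, so the
linear homotopy is a deformation retraction.
\end{proof}

\begin{thm}\label{cover}
Let $U_0,\dots,U_m$ be an open cover of a simplicial complex $K$ of
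dimension $\le n$, and let
$$
N=\left\lfloor\frac{n+rm}{r+1}\right\rfloor.
$$
Then $K$ has an open cover $W_0,\dots,W_N$ such that each $W_j$ deformation
retracts to a polyhedron $P_j$ of dimension $\le r$, and every component of
$P_j$ lies in one of the sets $U_i$.
\end{thm}

\begin{proof}
Subdivide $K$ so that every simplex lies in some $U_i$. For a simplex
$\sigma$ put
$$
c(\sigma)=\min\{i\mid\sigma\subset U_i\},\qquad
w(\sigma)=\dim\sigma+r\,c(\sigma).
$$
If $\sigma$ is a proper face of $\tau$, then $c(\sigma)\le c(\tau)$ and
\begin{equation}\label{jump}
w(\tau)-w(\sigma)\ge
\begin{cases}
1&\text{if } c(\sigma)=c(\tau),\\
r+1&\text{if } c(\sigma)<c(\tau).
\end{cases}
\end{equation}
Give the barycenter of $\sigma$ the color
$\lfloor w(\sigma)/(r+1)\rfloor\in\{0,\dots,N\}$. Let $P_j\subset W_j$ be
given by Proposition~\ref{stars} for the barycentric subdivision of $K$.

A simplex of $P_j$ is spanned by the barycenters of a chain
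$\sigma_0\subsetneq\dots\subsetneq\sigma_k$ whose weights $w$ all lie in one
block of $r+1$ consecutive integers. By \eqref{jump} these weights are
distinct, so $k\le r$. They differ by at most $r$, so \eqref{jump} also
gives $c(\sigma_0)=\dots=c(\sigma_k)$. Hence $c$ takes a single value $i$ on
the vertices of any given component of $P_j$. Each simplex of that component
lies in the top member $\sigma_k$ of its chain, and $\sigma_k\subset U_i$.
\end{proof}

\section{Fibration theorems}

From now on $X$ and $Y$ are path connected, as is implicit in \cite{Dr1}.
For a map $f:X\to Y$, the inequality $\cat f\le m$ means that $X$ is covered
by $m+1$ open sets on each of which $f$ is null-homotopic. The category
$\cat X$ is that of the identity map, and it is a homotopy invariant.
Pulling back a cover shows that $\cat f\le\cat Y$.

The inequality $\hd(X)\le n$ means that $X$ has the homotopy type of a CW
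complex of dimension $\le n$. This complex can be taken to be simplicial
\cite[Theorem 2C.5]{Ha}.

A map $f:X\to Y$ is an {\em $(r+1)$-equivalence} if it induces isomorphisms
on $\pi_i$ for $i\le r$ and an epimorphism on $\pi_{r+1}$. Equivalently, its
homotopy fiber is $r$-connected. We recall the basic property of such maps,
due to J.~H.~C.~Whitehead \cite[Corollary 7.6.23]{Sp}.

\begin{prop}\label{whitehead}
Let $f:X\to Y$ be an $(r+1)$-equivalence and let $P$ be a CW complex of
dimension $\le r$. If $a,b:P\to X$ satisfy $fa\simeq fb$, then $a\simeq b$.
\end{prop}

\begin{thm}\label{main}
Let $f:X\to Y$ be an $(r+1)$-equivalence. If $\hd(X)\le n$ and
$\cat f\le m$, then
$$
\cat X\le\left\lfloor\frac{n+rm}{r+1}\right\rfloor.
$$
\end{thm}

\begin{proof}
After composing $f$ with a homotopy equivalence we may assume that $X$ is a
simplicial complex of dimension $\le n$. Apply Theorem~\ref{cover} to an
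open cover $U_0,\dots,U_m$ such that each $f|_{U_i}$ is null-homotopic. A
component of $P_j$ has dimension $\le r$, and $f$ is null-homotopic on it.
By Proposition~\ref{whitehead} it is contractible in $X$. The components are
open in $P_j$ and $X$ is path connected, so $P_j$ is contractible in $X$.
Therefore so is $W_j$.
\end{proof}

Since $\lceil\frac{n-r}{r+1}\rceil=\lfloor\frac{n}{r+1}\rfloor$, we have
\begin{equation}\label{arith}
\left\lfloor\frac{n+rm}{r+1}\right\rfloor
\le m+\left\lceil\frac{n-r}{r+1}\right\rceil.
\end{equation}

\begin{cor}\label{bundle}
Inequality \eqref{fibration} holds for every locally trivial fibration
$f:X\to Y$ with $r$-connected fiber, with or without a section.
\end{cor}

\begin{proof}
We may assume that $n=\hd(X)$ and $m=\cat Y$ are finite. By the exact
homotopy sequence, $f$ is an $(r+1)$-equivalence. Apply Theorem~\ref{main}
and \eqref{arith}.
\end{proof}

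The fibration theorem of \cite{Dr1} also estimates an auxiliary invariant
$\operatorname{cat}^*_{\mathrm{LS}}f$. This is the least $k$ for which $X$
has an open cover $A_0,\dots,A_k$ with the following property: each $y\in Y$
has a neighborhood $V$ such that all the sets $A_j\cap f^{-1}(V)$ are
contractible in $X$. We do not need this estimate, but it follows from the
case $m=0$ of Theorem~\ref{cover}.

\begin{prop}
If an $(r+1)$-equivalence $f:X\to Y$ has a section $s$ and $\hd(X)\le n$,
then $\operatorname{cat}^*_{\mathrm{LS}}f\le\lceil\frac{n-r}{r+1}\rceil$.
\end{prop}

\begin{proof}
Let $h:X\to K$ and $g:K\to X$ be inverse homotopy equivalences, where $K$ is
a simplicial complex of dimension $\le n$. Theorem~\ref{cover} with $m=0$
gives sets $P_j\subset W_j$ for $0\le j\le\lfloor\frac n{r+1}\rfloor$. The
maps $g$ and $sfg$ have the same composition with $f$. By
Proposition~\ref{whitehead} they are homotopic on $P_j$, and hence on $W_j$.
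Thus on $A_j=h^{-1}(W_j)$ we have $1_X\simeq gh\simeq sfgh\simeq sf$.

Let $y\in Y$. Since $\cat X\le\dim K$ is finite, $s(y)$ lies in an open set
$O$ that is contractible in $X$. Put $V=s^{-1}(O)$. The inclusion of
$A_j\cap f^{-1}(V)$ into $X$ is homotopic to the restriction of $sf$, whose
image lies in $O$. So this inclusion is null-homotopic.
\end{proof}

\section{The Lusternik-Schnirelmann category and the dimension of the
fundamental group}

As in \cite{Dr1}, we use the classical equality $\cat B\pi=\cd(\pi)$, valid
for every discrete group $\pi$ \cite{EG}, \cite{St}, \cite{Sw}.

\begin{thm}\label{pi}
For every connected CW complex $X$ with fundamental group $\pi$,
$$
\cat X\le\left\lfloor\frac{\hd(X)+\cd(\pi)}{2}\right\rfloor
\le\cd(\pi)+\left\lceil\frac{\hd(X)-1}{2}\right\rceil.
$$
\end{thm}

\begin{proof}
We may assume that $\hd(X)$ and $\cd(\pi)$ are finite. Let $u:X\to B\pi$
induce an isomorphism of fundamental groups. Since $\pi_2(B\pi)=0$, the map
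$u$ is a $2$-equivalence. Also $\cat u\le\cat B\pi=\cd(\pi)$. Apply
Theorem~\ref{main} and \eqref{arith} with $r=1$.
\end{proof}

\begin{remark}
In this proof Proposition~\ref{whitehead} is used only to say that a
connected graph in $X$ whose loops are trivial in $X$ is contractible in
$X$. Moreover, \eqref{group} needs only the crude estimate
$\cat B\pi\le2\cd(\pi)$. Thus for $\cd(\pi)=2$ it is enough to know that
$B\pi$ can be chosen of dimension $\le3$.
\end{remark}

If the universal cover of $X$ is $r$-connected, $r\ge1$, then $u$ is an
$(r+1)$-equivalence. So Theorem~\ref{main} also recovers the most general
inequality of \cite{Dr3}.

\begin{cor}
Let $X$ be a connected CW complex with $r$-connected universal cover,
$r\ge1$, and let $u:X\to B\pi_1(X)$ classify that cover. Then
$$
\cat X\le\frac{\hd(X)+r\cat u}{r+1}.
$$
\end{cor}

Equality holds for $X=T^m\times(S^{r+1})^k$. Indeed, the right-hand side is
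at most $m+k$, which is the cup-length of $X$.

\end{document}
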